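\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\kk}{\mathsf k}
\newcommand{\C}{\mathbb C}
\newcommand{\sym}{\mathfrak S}
\newcommand{\Sch}{\mathbb S}
\newcommand{\bw}{\mathsf\Lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
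\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

\title[General symmetric ideals in linearly many variables]{The Hilbert function of a general symmetric ideal\\ in linearly many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the equivariant Hilbert function of the ideal generated by the $\sym_n$-orbits of $r$ general forms of degree $d$, whenever $n\ge 2d$ and $n$ exceeds an absolute constant. For fixed $r$, earlier results required $n$ to be exponentially large in $\sqrt d$. The answer is an equivariant analogue of Fr\"oberg's formula, and we show that it can fail when $d$ is about $n^2/2$. For one orbit we also find the equivariant Betti table down to roughly the square root of the previous bound on $n$.
\end{abstract}

\maketitle
\tableofcontents

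\section{Introduction}

Throughout, $\kk$ is a field of characteristic zero and the symmetric group $\sym_n$ permutes the variables of $R=\kk[x_1,\dots,x_n]$. Forms $f_1,\dots,f_r\in R_d$ define the symmetric ideal
\[
I=(\sigma\cdot f_i:\sigma\in\sym_n,\ 1\le i\le r)
\]
and the algebra $A=R/I$. A property holds for a \emph{general $(r,d)$-symmetric ideal} if it holds for all $(f_1,\dots,f_r)$ in a nonempty Zariski open subset of $R_d^r$. When $r=1$ the ideal is called \emph{principal symmetric}. We write $P(d)$ for the number of partitions of $d$, and we set $Q(d)=\sum_{i<d}P(i)$ and $y_+=\max(y,0)$. Our starting point is the following result.

\begin{thm}[\cite{HSS,Walker,SS}]\label{known}
Let $n>d\ge2$ and $n\ge 1+Q(d)/r$. For a general $(r,d)$-symmetric ideal, $A_{d+1}=0$ and $A_d$ is a trivial representation of dimension $(P(d)-r)_+$.
\end{thm}

Harada, Seceleanu and \c{S}ega \cite[Theorem 8.4]{HSS} proved this for $r=1$ and $n\gg0$, and they computed the equivariant Betti table. Walker \cite{Walker} found the bound on $n$ and showed that the conclusion fails below it. Seceleanu and \c{S}ega \cite{SS} obtained the Hilbert function and Betti table for all $r$ above this bound. The bound is large, since $\log Q(d)\sim\pi\sqrt{2d/3}$. For smaller $n$ it is known that $A$ is artinian \cite{Kre}, and $A_d$ is described in \cite{Walker}. We know of no determination of the later components.

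Our main result finds all of them as soon as $n$ is linear in $d$. For $\lambda\vdash n$, let $\chi_\lambda$ be the dimension of the Specht module $\Sp_\lambda$ and let $a_\lambda(e)$ be its multiplicity in $R_e$. This multiplicity counts the semistandard tableaux of shape $\lambda$ whose entries are nonnegative and add up to $e$.

\begin{mainthm}
There is an absolute constant $n_0$ such that the following hold for a general $(r,d)$-symmetric ideal whenever $r,d\ge1$ and $n\ge\max\{2d,n_0\}$.
\begin{enumerate}[\quad\rm(1)]
\item For every $j\ge0$ and $\lambda\vdash n$, the multiplicity of $\Sp_\lambda$ in $A_{d+j}$ is
\[
\Big(a_\lambda(d+j)-r\chi_\lambda\binom{n+j-1}{j}\Big)_+ .
\]
\item The top socle degree of $A$, which is also its regularity, is
\[
d-1+\min\Big\{j\ge0: P(d+j)\le r\binom{n+j-1}{j}\Big\}.
\]
In particular, $A_{d+1}=0$ if and only if $rn\ge P(d+1)$.
\item If $d\ge3$, then $A$ is Golod.
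\end{enumerate}
\end{mainthm}

Part (1) says that the natural map $R_j\otimes\kk[\sym_n]^r\to R_{d+j}$ has maximal rank on every isotypic component. It is thus an equivariant counterpart of Fr\"oberg's conjecture \cite{Fro}. For that conjecture, the case $j=1$ is due to Hochster and Laksov \cite{HL}, and the case $j=2$, $d>2$ to Boij, Dannetun and Lundqvist \cite{BDL}. Here $j$ is not bounded: for $r=1$ and $n=2d$, the algebra is nonzero up to $j$ of order $\sqrt d/\log d$.

We also determine the Betti table well below Walker's bound. Let $\one$, $E$ and $\sgn$ denote the trivial, standard and sign representations, and let $\Sch$ denote Schur functors.

\begin{thm}\label{betti}
Let $I$ be a general principal symmetric ideal generated in degree $d\ge2$, and assume $d\sqrt{P(d)}+2d\le n\le Q(d)$. Set
\begin{gather*}
a=P(d)-1,\qquad b=Q(d)-n+1,\qquad z=(P(d)+P(d-1)+b-n)_+,\\
c=(P(d+1)-n)_+,\qquad c'=(P(d+1)-P(d)-n+1)_+ .
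\end{gather*}
Then $A_d\cong\one^a\oplus E^b$, $A_{d+1}\cong\one^c$ and $A_{d+2}=0$. The modules $\sgn\otimes\Tor^R_i(A,\kk)_{i+e}$ with $e\ge d$ vanish, except for those in the table
\[
\begin{array}{c|ccc}
 & i=n-2&i=n-1&i=n\\ \hline
e=d&\one^{(P(d-2)-n+1)_+}\oplus E^{(P(d)-P(d-2)-n)_+}&\one^{a+b-P(d-1)}\oplus E^{z-c}&\one^{a-c+c'}\oplus E^{b-c}\\
e=d+1&0&\one^{c'}&\one^{c}
\end{array}
\]
The remaining row is given, for $i\ge0$, by the identity of virtual representations
\begin{align*}
[\Tor^R_{i+1}(A,\kk)_{i+d}]={}&[\Sch_{(d,1^i)}R_1]-[\bw^iR_1\otimes A_d]+[\bw^{i-1}R_1\otimes A_{d+1}]\\
&+[\Tor^R_i(A,\kk)_{i+d}]-[\Tor^R_{i-1}(A,\kk)_{i+d}].
\end{align*}
\end{thm}

For $d=30$, for instance, the Betti table was known for $n\ge23026$, and Theorem~\ref{betti} supplies it for $2306\le n\le 23025$.

One might hope that the formula in the Main Theorem holds for all $d$ once $n$ is large. It does not: Example~\ref{counter} shows that it fails for $d=\binom n2-1$ and every $n\ge10$. We do not know where between $n/2$ and $\binom n2$ it first fails. We also leave open the Betti numbers below the range of Theorem~\ref{betti}, and we have not computed $n_0$.

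Section~\ref{s:rep} collects the representation theory that we need. Section~\ref{s:dual} reduces the Main Theorem to a dimension count for elements of the inverse system having a given number of independent derivatives. The count is carried out in Sections~\ref{s:few} and~\ref{s:low}. The theorems are proved in Section~\ref{s:main}.

\section{Representation theory for the symmetric group}\label{s:rep}

Our statements concern generic ranks of matrices defined over $\mathbb Q$, so we take $\kk=\C$. Put $G=\sym_n$, and let $H_s\subseteq G$ be the pointwise stabilizer of $[s]=\{1,\dots,s\}$. Each Specht module is given a real structure and an invariant form $\langle\,,\rangle$ that is positive definite on real vectors. We write $(m)_t=m!/(m-t)!$. Standard facts on tableaux and Pieri's rule are in \cite[Chapter 7]{Sta}.

\subsection{Levels}
For $\mu\vdash s$ put $\mu(n)=(n-s,\mu)$. We say that $\Sp_{\mu(n)}$ has \emph{level} $s$. The level of a $G$-module $M$ is the largest level of a constituent. We write $M^{(s)}$, $M^{\ge s}$, and so on, for the sums of the isotypic components with the indicated levels.

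\begin{fact}\label{fact}
Let $\mu\vdash s$ and $n\ge2s$.
\begin{enumerate}[\quad\rm(1)]
\item $M^{H_s}\subseteq M^{\le s}$, and $(\Sp_{\mu(n)})^{H_s}\cong\Sp_\mu$ as $\sym_s$-modules.
\item $M^{\ge s}$ is the span of the vectors that are negated by each of some $s$ disjoint transpositions.
\item $\chi_\mu\max\{\binom{n-s}s,\frac1{n+1}\binom ns\}\le\chi_{\mu(n)}\le\chi_\mu\binom ns$.
\end{enumerate}
\end{fact}

Parts (1) and (2) follow from the branching rule and Young's rule. For (3), counting standard tableaux gives the upper bound and also $\chi_{\mu(n)}\ge\chi_\mu\chi_{(n-s,s)}$, where $\chi_{(n-s,s)}=\frac{n-2s+1}{n-s+1}\binom ns\ge\binom{n-s}s$.

For positive integers $\alpha_1,\dots,\alpha_s$ and a partition $\gamma$, set
\[
g(\alpha,\gamma)=x^\gamma\prod_{i=1}^s(x_i^{\alpha_i}-x_{i'}^{\alpha_i}).
\]
Here $1',\dots,s'$ are distinct indices outside $[s]$, and $x^\gamma$ is a monomial of type $\gamma$ in the remaining variables.

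\begin{lem}\label{span}
\begin{enumerate}[\rm(1)]
\item If $s\le e$ and $n\ge e+s$, then $R_e^{\ge s}$ is spanned by the $G$-translates of the $g(\alpha,\gamma)$ of degree $e$.
\item If $1\le s\le e$ and $n\ge e+s+1$, then $R_{e+1}^{\ge s}\subseteq R_1R_e^{\ge s}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Fact~\ref{fact}(2), $R_e^{\ge s}$ is spanned by products of a monomial and $s$ binomials $x^ay^b-x^by^a$, in disjoint sets of variables. If $a,b>0$, take an unused variable $w$ and write
\[
x^ay^b-x^by^a=y^b(x^a-w^a)+w^a(y^b-x^b)+x^b(w^a-y^a).
\]
This proves (1). For (2), consider $g(\alpha,\gamma)$ of degree $e+1$. If $\gamma$ is not empty, factor out a variable. Otherwise some $\alpha_i=a$ is at least $2$, and we use
\[
x^a-y^a=x(x^{a-1}-w^{a-1})+w\cdot w^{a-2}(x-y)-y(y^{a-1}-w^{a-1}).\qedhere
\]
\end{proof}

\begin{lem}\label{strips}
Let $\nu\vdash m$ and $k=m+j$. Let $\cK$ be a set of partitions $\sigma$ for which $\nu/\sigma$ is a horizontal strip of size $t$. Consider the $\mu\vdash k$ such that $\mu/\nu$ is a horizontal strip and $\mu/\sigma$ is a horizontal strip for some $\sigma\in\cK$. The sum of $\chi_\mu$ over these $\mu$ is at least $\binom{k-t}{j}\sum_{\sigma\in\cK}\chi_\sigma$.
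\end{lem}

\begin{proof}
Put $Y=\bigoplus_{\sigma\in\cK}\Sp_\sigma$. Pieri's rule gives a surjection $\Sp_\nu\to Y\otimes\one$ of $\sym_{m-t}\times\sym_t$-modules. It induces a map
\[
\Ind_{\sym_m\times\sym_j}^{\sym_k}(\Sp_\nu\otimes\one)\to\Ind_{\sym_{m-t}\times\sym_{t+j}}^{\sym_k}(Y\otimes\one).
\]
The image is multiplicity free, and its constituents are among the $\mu$ in the statement. The source has a summand for each $m$-subset $J\subseteq[k]$, and the target has one for each $(m-t)$-subset $J'$. The block $(J,J')$ is surjective if $J'\subseteq J$, and zero otherwise. Keep only the sets $J'\subseteq[k-t]$ and the sets $J=J'\cup\{k-t+1,\dots,k\}$. The resulting submatrix is block diagonal, of rank $\binom{k-t}{j}\dim Y$.
\end{proof}

\subsection{Stable multiplicities}
Let $U$ have basis $u_1,u_2,\dots$ and let $\Lambda=\C[p_1,p_2,\dots]$, where $\deg u_a=\deg p_a=a$. We let $p_a$ act on $R$ as $\sum_ix_i^a$. Put
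\[
h_\nu(e)=\dim(\Lambda\otimes\Sch_\nu U)_e .
\]
This counts pairs of a partition and a semistandard tableau of shape $\nu$ with positive entries, with total sum $e$. Removing the first row of a tableau shows that $a_{\nu(n)}(e)\le h_\nu(e)$, with equality if $n\ge e+|\nu|$. A tableau is determined by its content and its standardization, so
\begin{equation}\label{crude}
\chi_\nu P(e-|\nu|^2)\le h_\nu(e)\le\chi_\nu(e+1)P(e)^2 .
\end{equation}

From now on $k_0=\lceil20\sqrt d/\log d\rceil$. The phrase ``$d$ is large'' means that $d$ exceeds an absolute constant, and all implied constants are absolute. Note that $k_0=o(\sqrt d)$.

\begin{lem}\label{compare}
Let $d$ be large, let $\sigma\subseteq\nu$ with $|\nu|=m\le k_0$ and $|\nu/\sigma|=t$, and let $e,e'\in[d/2,2d]$. Then
\[
\frac{h_\sigma(e')}{h_\nu(e)}=\frac{(m)_t\,\chi_\sigma}{d^{t/2}\chi_\nu}\exp\Big(O\Big(1+t+\frac{|e-e'|}{\sqrt d}\Big)\Big).
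\]
\end{lem}

\begin{proof}
We use random weights, in the manner of \cite{Fri}. Let $q=\exp(-\theta)$ with $\frac12\le\theta\sqrt d\le4$, and let $s_\sigma=s_\sigma(q,q^2,\dots)$ be the Schur function. With $b=\sum i\sigma_i$ and $h$ running over the hook lengths of $\sigma$,
\[
s_\sigma=q^b\prod_h\frac1{1-q^h}=\frac{\chi_\sigma}{|\sigma|!\,\theta^{|\sigma|}}\;q^b\prod_h\frac{\theta h}{1-q^h}.
\]
The logarithm of $y/(1-\exp(-y))$ vanishes at $0$ and has derivative between $0$ and $1$. Removing a box changes $b$ by at most $m$ and lowers at most $m$ hook lengths by one. As $\theta m=o(1)$, we get
\begin{equation}\label{hook}
s_\sigma/s_\nu=(m)_t\,\theta^t(\chi_\sigma/\chi_\nu)\exp(O(t)).
\end{equation}

Put $y_\theta=\pi^2/(6\theta^2)$ and $\Omega=\theta^2\exp(\pi^2/(6\theta))$. By the Hardy--Ramanujan formula \cite{HR}, $P(y)q^y$ is within constant factors of
\[
(y+1)^{-1}\exp\big(\pi^2/(6\theta)-\theta(\sqrt y-\sqrt{y_\theta})^2\big).
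\]
Hence $P(y)q^y=O(\Omega)$ for all $y$, and $\Omega=O(P(y)q^y)$ when $|y-y_\theta|\le\theta^{-3/2}$.

Choose a tableau of shape $\sigma$ with probability proportional to $q^W$, where $W$ is the sum of its entries. Then
\[
h_\sigma(e')q^{e'}=s_\sigma\,\mathbb E\big[P(e'-W)q^{e'-W}\big]=O(\Omega s_\sigma).
\]
By the product formula, $W-b$ is a sum of $|\sigma|$ independent variables, each of mean at most $\theta^{-1}$ and variance at most $\theta^{-2}$. Thus $\mathbb EW=o(d)$, and some $\theta$ in our interval satisfies $y_\theta+\mathbb EW=e'$. For that $\theta$, Chebyshev's inequality gives $\Omega s_\sigma=O(h_\sigma(e')q^{e'})$. The same statements hold for $(\nu,e)$. In view of \eqref{hook}, the $\theta$ adapted to $(\nu,e)$ gives the upper bound in the lemma, and the $\theta$ adapted to $(\sigma,e')$ gives the lower bound.
\end{proof}

\section{Duality and a criterion for maximal rank}\label{s:dual}

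The case $j=0$ of the Main Theorem is immediate, and it appears in \cite{Walker}. Each $f_i$ contributes $\chi_\lambda$ general vectors to the multiplicity space of $\Sp_\lambda$ in $R_d$. So $\Sp_\lambda$ has multiplicity $\min\{a_\lambda(d),r\chi_\lambda\}$ in $I_d$.

Now fix $j\ge1$ and $\nu\vdash m$. We use the following notation until Section~\ref{s:main}:
\begin{gather*}
D=d+j,\qquad k=m+j,\qquad \Sp=\Sp_{\nu(n)},\\
\cT=(R_D\otimes\Sp)^G,\qquad Z=R_j\otimes\Sp,\qquad T=\dim\cT,\qquad N=\dim Z.
\end{gather*}
Let $\pi$ denote averaging over $G$. Since $\pi(\sigma(f)z)=\pi(f\sigma^{-1}(z))$, we have $(I_D\otimes\Sp)^G=\sum_i\pi(f_iZ)$. Part (1) of the Main Theorem asserts that this space has codimension $(T-rN)_+$ in $\cT$. The codimension is clearly at least this number.

For $F\in\cT^*$ we abbreviate $F(\pi(\cdot))$ to $F(\cdot)$, and we define
\[
K_F=\{z\in Z:F(R_dz)=0\},\qquad c(F)=\dim Z/K_F .
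\]
The space $K_F$ is a $G$-submodule of $Z$. If $F$ is viewed as an equivariant map from $\Sp$ to the dual of $R_D$, then $c(F)$ is the dimension of the space of $j$-th derivatives of its image. We use the following standard count.

\begin{lem}\label{incidence}
Let $X$ and $Y$ be finite dimensional spaces with a vector valued bilinear map $(x,F)$, and let $e\ge0$. Suppose that for each $w$, the $F\in Y$ for which $x\mapsto(x,F)$ has rank $w$ form a set of dimension at most $w+e$. Then $\dim\{F:(x,F)=0\}\le e$ for general $x\in X$.
\end{lem}

\begin{proof}
Projecting to $Y$ shows that the zero set of the bilinear map has dimension at most $\dim X+e$. Now project to $X$.
\end{proof}

The condition $F(f_iZ)=0$ for all $i$ imposes $rc(F)$ linear conditions on $R_d^r$. It is therefore enough to prove that
\begin{equation}\label{crit}
\dim\{F\in\cT^*:c(F)=w\}\le rw+(T-rN)_+\qquad\text{for }0\le w\le N.
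\end{equation}
Observe that the right side is at least $Tw/N$.

Let $\cH$ be the set of $\mu\vdash k$ such that $\mu/\nu$ is a horizontal strip. If $n\ge2k$, then $Z$ has level $k$ and
\begin{equation}\label{top}
Z^{(k)}\cong\bigoplus_{\mu\in\cH}\Sp_{\mu(n)} .
\end{equation}
Indeed, $\Sp$ is the part of level $m$ in $\Ind_{\sym_m\times H_m}^G(\Sp_\nu\otimes\one)$, a module with one summand for each $m$-set. After tensoring with $R_j$, only the squarefree monomials disjoint from the $m$-set can contribute level $k$. They give $\Ind_{\sym_m\times\sym_j\times H_k}^G(\Sp_\nu\otimes\one\otimes\one)$, and Pieri's rule applies. We set
\[
\cD(F)=\{\mu\in\cH:\Sp_{\mu(n)}\text{ occurs in }Z/K_F\}.
\]
We verify \eqref{crit} separately for $\cD(F)=\emptyset$, for $\emptyset\ne\cD(F)\ne\cH$, and for $\cD(F)=\cH$.

If $d$ is large, $n\ge2d$ and $k\le k_0$, then $k^2=o(n)$. So Fact~\ref{fact}(3) and \eqref{crude} give
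\begin{equation}\label{NT}
\frac{n^k\chi_\nu}{2\,m!\,j!}\le N\le2\binom{n-k}k\binom kj\chi_\nu,\qquad T=h_\nu(D)\ge\chi_\nu\exp(\sqrt d).
\end{equation}

\section{Elements of the inverse system with few derivatives}\label{s:few}

Assume $m\le D$ and $n\ge D+m$. Identify $\Sp^{H_m}$ with $\Sp_\nu$, and $\Sch_\nu U$ with $(U^{\otimes m}\otimes\Sp_\nu)_{\sym_m}$. Take variables $\xi_1,\xi_2,\dots$ with $\deg\xi_a=a$, and define
\[
\Phi\colon(\C[\xi]\otimes\Sch_\nu U)_D\to\cT,\qquad
\xi_{\gamma_1}\xi_{\gamma_2}\cdots\otimes u_{\alpha_1}\otimes\dots\otimes u_{\alpha_m}\otimes y\mapsto\pi(g(\alpha,\gamma)\otimes y).
\]
As $y$ is fixed by $H_m$, this does not depend on the choices made in $g(\alpha,\gamma)$.

The map $\Phi$ is onto. By Lemma~\ref{span}(1), $\cT$ is spanned by the elements $\pi(g(\alpha,\gamma)\otimes v)$, and we may take $v$ fixed by the pointwise stabilizer of an $m$-set. Such an element vanishes unless the set meets every pair $\{i,i'\}$. In that case, swapping within pairs turns the set into $[m]$. So $F\in\cT^*$ is determined by $F\Phi$.

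Put $\eta_a=\xi_{a+1}-\xi_1\xi_a$. Then $\C[\xi]=\C[\xi_1]\otimes\Sym U$, where $\eta_a$ corresponds to $u_a$. Expanding $x_i(x_i^a-x_{i'}^a)$ shows that, for $\alpha$ of length $m+\ell$,
\begin{equation}\label{eta}
\pi\big(x_{m+1}\cdots x_{m+\ell}\,g(\alpha,\gamma)\otimes y\big)
=\Phi\big(\xi_\gamma\,\eta_{\alpha_{m+1}}\cdots\eta_{\alpha_{m+\ell}}\otimes u_{\alpha_1}\otimes\dots\otimes u_{\alpha_m}\otimes y\big).
\end{equation}

\subsection{Derivatives of small level}

\begin{prop}\label{low}
Let $s<\min\{k,d\}$ and $n\ge D+2s+1$. The $F$ for which $Z/K_F$ has level at most $s$ form a space of dimension at most $\binom{n-s}s$. If the level is exactly $s$, then $c(F)\ge\binom{n-s}s$.
\end{prop}

\begin{proof}
The last claim is Fact~\ref{fact}(3). The level of $Z/K_F$ is at most $s$ exactly when $F$ vanishes on $R_jR_d^{>s}\otimes\Sp$. By Lemma~\ref{span}(2), $F$ then vanishes on $R_\ell R_{D-\ell}^{>s}\otimes\Sp$ for all $\ell\le j$. If $s<m$, taking $\ell=0$ gives $F=0$.

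Otherwise take $\ell=s+1-m$. By \eqref{eta}, $F\Phi$ vanishes on all multiples of $\ell$ of the variables $\eta_a$. A remaining basis element is determined by the $m$ entries of a tableau and the indices of at most $s-m$ variables $\eta_a$. These form a sequence of at most $s$ positive integers with sum at most $D$. The number of such sequences is at most $\sum_{i\le s}\binom Di\le\binom{D+s}s\le\binom{n-s}s$.
\end{proof}

\begin{cor}\label{vanish}
Let $s<d$ and $n\ge d+3s+2$. Suppose that a general $(r,d)$-symmetric ideal $I$ contains $R_d^{>s}$. Then, for general $I$, the module $A_{d+j}$ has no constituent of level $m$ when $m+j>s$.
\end{cor}

\begin{proof}
It suffices to treat $1\le j\le s+1$, since the case $j=s+1$ gives $A_{d+s+1}=0$. For $m>s$ use Lemma~\ref{span}(2). For $m\le s$, any $F$ that vanishes on $I_D\otimes\Sp$ has $Z/K_F$ of level at most $s$. Apply Lemma~\ref{incidence} with $e=0$ to the space of all $F$ with this bound on the level. Its hypothesis holds by Proposition~\ref{low}, used for each level up to $s$.
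\end{proof}

\subsection{Derivatives that miss a constituent of top level}
By Pieri's rule, $\Sym U\otimes\Sch_\nu U$ is the direct sum of the $\Sch_\kappa U$ with $\kappa/\nu$ a horizontal strip. We use a theorem of Olver, in the form given in \cite[Proposition 1.3.3]{SaSn}: \emph{the $\Sym U$-submodule generated by a summand $\Sch_\mu U$ contains every summand $\Sch_\kappa U$ with $\kappa\supseteq\mu$.}

\begin{lem}\label{olver}
Let $k\le d$ and $n\ge D+k$. If $\mu\in\cH\setminus\cD(F)$, then $F\Phi$ vanishes on the degree $D$ part of $\C[\xi_1]\otimes\Sch_\kappa U$ for every summand with $\kappa\supseteq\mu$.
\end{lem}

\begin{proof}
Fix $\gamma$ with $|\gamma|\le d-k$. Consider the pairing $(u_\alpha,z)\mapsto F(g(\alpha,\gamma)z)$ between $(U^{\otimes k})_{d-|\gamma|}$ and $Z^{H_k}$. It is $\sym_k$-invariant, since permutations of the indices $i'$ lie in $H_k$. It vanishes on $K_F$. It also vanishes on $Z^{<k}$, because $g(\alpha,\gamma)\in R^{\ge k}$. By Fact~\ref{fact}(1), it therefore vanishes on the $\Sp_\mu$-isotypic part of $U^{\otimes k}$.

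Take $z=x_{m+1}\cdots x_k\otimes y$. By \eqref{eta}, $F\Phi$ vanishes on $\xi_\gamma$ times the image of this isotypic part under the surjection $U^{\otimes k}\otimes\Sp_\nu\to\Sym^jU\otimes\Sch_\nu U$. The image is $\Sch_\mu U$. Now let $\gamma$ vary and apply Olver's theorem.
\end{proof}

\begin{prop}\label{middle}
Let $d$ be large, $n\ge2d$, $k\le k_0$, and $\emptyset\ne\cD\subsetneq\cH$. Put $w=\binom{n-k}k\sum_{\mu\in\cD}\chi_\mu$. The $F$ with $\cD(F)=\cD$ satisfy $c(F)\ge w$, and they lie in a space of dimension at most $B=rw+(T-rN)_+$.
\end{prop}

\begin{proof}
Fact~\ref{fact}(3) gives $c(F)\ge w$. By Lemma~\ref{olver}, $F$ is determined by its values on the spaces $(\C[\xi_1]\otimes\Sch_\kappa U)_D$ for which $\kappa$ contains no member of $\cH\setminus\cD$. Write $\kappa=(\kappa_1,\sigma)$, so that $\nu/\sigma$ is a horizontal strip, say of size $t$. The degree of $\Sch_\kappa U$ in the variables $\eta_a$ is $L=\kappa_1-t$.

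First consider the summands with $L\ge k$. Here $\kappa\supseteq\mu$ if and only if $\mu/\sigma$ is a horizontal strip. Let $\cK_t$ be the set of $\sigma$ that occur with a given $t$, and put $\Sigma_t=\sum_{\sigma\in\cK_t}\chi_\sigma$. Then $\cK_0=\emptyset$ because $\cD\ne\cH$. Lemma~\ref{strips} and \eqref{NT} give
\[
w\ge\binom{n-k}k\binom{k-t}j\Sigma_t\ge\frac N2\,\frac{(m)_t\Sigma_t}{k^t\chi_\nu}.
\]
Given a tableau of shape $\kappa$, read its first row as a monomial in the $\eta_a$ and its other rows as a tableau of shape $\sigma$. This shows that the summands with a fixed $\sigma$ contribute at most $h_\sigma(D+t)$ in total. By Lemma~\ref{compare}, for an absolute constant $C$ the summands with $L\ge k$ contribute at most
\[
T\sum_{t\ge1}\Big(\frac C{\sqrt d}\Big)^t\frac{(m)_t\Sigma_t}{\chi_\nu}
\le\frac{2Tw}N\sum_{t\ge1}\Big(\frac{Ck}{\sqrt d}\Big)^t\le\frac{Tw}{2N}\le\frac B2 .
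\]

Next consider $L<k$. Adding a staircase shows that the number of partitions with at most $k$ parts and size at most $D$ is at most $\binom{3d}k/k!$. This is $\exp(o(\sqrt d))$, since $k\le k_0$. By standardization, the summands with $L<k$ contribute at most $\chi_\nu\exp(o(\sqrt d))$. On the other hand, \eqref{NT} gives
\[
B\ge\binom{n-k}k\ge k^k\ge\chi_\nu^2
\qquad\text{and}\qquad
B\ge\frac{Tw}N\ge2^{-k-1}\exp(\sqrt d).
\]
Taking the geometric mean, $B\ge\chi_\nu\exp(\sqrt d/3)$. So these summands also contribute at most $B/2$.
\end{proof}

\section{Relations of lower level}\label{s:low}

It remains to bound the set of $F$ for which $K_F$ is nonzero and has level less than $k$. Such an $F$ vanishes on $X(K_F)$, where
\[
X(K)=\operatorname{span}\{\pi(fz):f\in R_d,\ z\in K\}\subseteq\cT .
\]
We show that there are few submodules $K$, and that $X(K)$ is always large.

\subsection{Diagrams}
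Let $V=\C^n$, with basis $\mathbf e_1,\dots,\mathbf e_n$, and put $\cV=V^{\otimes m}\otimes\Sp_\nu$. The $\sym_m$-invariant elements of $\cV$ that are supported on tuples of distinct indices form $\Ind_{\sym_m\times H_m}^G(\Sp_\nu\otimes\one)$. We regard $\Sp$ as the part of level $m$ in this module.

Fix $s=k-\delta$ with $0\le\delta\le k$, and assume $n\ge s+k$. We use a decorated version of the diagram basis of the partition algebra \cite{HaR}. A \emph{diagram} $\Delta$ consists of:
\begin{itemize}
\item a set partition of $[m]$, some of whose blocks are \emph{attached} to distinct positions in $[s]$;
\item an integer $b_B\ge0$ for each remaining, or \emph{free}, block $B$;
\item a monomial $p_\gamma x_1^{c_1}\cdots x_s^{c_s}$ with $|\gamma|+\sum c_h+\sum b_B=j$.
\end{itemize}
It stands for the element
\[
p_\gamma x_1^{c_1}\cdots x_s^{c_s}\sum_i\prod_{B\text{ free}}x_{i_B}^{b_B}\;\mathbf e_{i_1}\otimes\dots\otimes\mathbf e_{i_m}.
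\]
The sum runs over the tuples $i$ that take a constant value $i_B$ on each block. This value is the assigned position if $B$ is attached, and is arbitrary in $[n]$ if $B$ is free.

Each diagram is a nonzero multiple of one $H_s$-orbit sum, plus orbit sums involving fewer indices outside $[s]$. Every orbit arises once in this way, so the diagrams form a basis of $(R_j\otimes V^{\otimes m})^{H_s}$. Thus each $z\in Z^{H_s}$ is uniquely $\sum\Delta\otimes z_\Delta$ with $z_\Delta\in\Sp_\nu$, and $z_{\tau\Delta}=\tau z_\Delta$ for $\tau\in\sym_m$.

Call $\Delta$ \emph{full} if $c_h>0$ for every position $h$ with no block attached. Call it \emph{reduced} if it is full and all its blocks are singletons. A full diagram has at least $s-m=j-\delta$ unattached positions. Hence it satisfies
\begin{equation}\label{small}
|\gamma|\le\delta,\qquad b_B\le\delta,\qquad c_h\le\delta+1 .
\end{equation}
In a reduced diagram, put $b_i=c_h$ if the index $i$ is attached to $h$. Call $i$ \emph{special} if it is free or $b_i>0$, and let $t=t(\Delta)$ be the number of special indices. Comparing degrees gives
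\begin{equation}\label{budget}
\delta=|\gamma|+\sum_{i\text{ attached}}b_i+\sum_{i\text{ free}}(b_i+1)+\sum_{h\text{ unattached}}(c_h-1).
\end{equation}

\begin{lem}\label{diagrams}
\begin{enumerate}[\rm(1)]
\item An element $z\in(Z^{(s)})^{H_s}$ is determined by the $z_\Delta$ with $\Delta$ reduced.
\item The $\sym_m$-orbits of reduced diagrams fall into at most $16^\delta$ classes. On each class $t$ is constant and $t\le\delta$. The number of orbits in a class is at most $4^s$, and also at most $s!\,k^{2\delta-t}/((m-t)!\,t!\,j!)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose these coefficients vanish. Projection onto the tuples of distinct indices is $G$-equivariant. It fixes $z$ and kills every diagram with a block of size at least two. The remaining diagrams in $z$ are not full, so each is fixed by a conjugate of $H_{s-1}$. Hence $z\in Z^{<s}$, and $z=0$.

(2) List the nonzero terms in each of the four parts of \eqref{budget}. Order them by position in the second and fourth parts, and by size in the other two. This gives four compositions of total size $\delta$, which define the class. There are at most $2^\delta(\delta+1)^3\le16^\delta$ classes.

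The class determines $t$ and the number $t_1$ of attached special indices. It also determines the numbers $j_1$ and $j_2$ of unattached positions with $c_h=1$ and $c_h\ge2$. An orbit in the class is determined by a splitting of $[s]$ into sets of sizes $m-t$, $t_1$, $j_1$, $j_2$. So there are at most $s!/((m-t)!\,t_1!\,j_1!\,j_2!)\le4^s$ orbits. Finally, $j-j_1=\delta-(t-t_1)+j_2$, and $t+j_2\le\delta$ by \eqref{budget}. Therefore $t!\,j!/(t_1!\,j_1!)\le k^{\delta+j_2}\le k^{2\delta-t}$.
\end{proof}

\begin{cor}\label{moduli}
If $n\ge4k$, the $G$-submodules of $Z$ form a variety of dimension at most $2^{13k}$.
\end{cor}

\begin{proof}
Let $\mu\vdash s$, and let $\beta_\mu$ be the multiplicity of $\Sp_{\mu(n)}$ in $Z$. Lemma~\ref{diagrams} gives $\beta_\mu\chi_\mu\le16^{m+j-s}4^s\chi_\nu$. The number $\beta_\mu$ is also the multiplicity of $\Sp$ in $R_j\otimes\Sp_{\mu(n)}$. Exchanging $\mu$ and $\nu$ therefore gives $\beta_\mu\chi_\nu\le16^{s+j-m}4^m\chi_\mu$. Multiplying, $\beta_\mu^2\le2^{12k}$. The variety is a union of products of Grassmannians, of dimension at most $\sum\beta_\mu^2$, and there are at most $2^k$ partitions $\mu$ with $|\mu|\le k$.
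\end{proof}

\subsection{The dimension of $X(K)$}

\begin{prop}\label{expand}
Let $d$ be large, $n\ge2d$ and $k\le k_0$. Every nonzero submodule $K\subseteq Z^{<k}$ satisfies
\[
\dim X(K)\ge\max\{3T\dim K/N,\ \exp(\sqrt d)\}.
\]
\end{prop}

\begin{proof}
Suppose that $K=K^{(s)}\ne0$, where $s=k-\delta$ and $\delta\ge1$. We show that $\dim X(K)\ge\exp(\sqrt d)$ and $\dim K/N\le4^{-\delta}\dim X(K)/T$. The general case follows by summing over $\delta$. It suffices to prove these bounds with $X(\overline K)$ in place of $X(K)$, where the bar is complex conjugation.

\emph{Step 1: passing to the adjoint.}
Let $z_1,z_2,\dots$ be an orthonormal basis of $K$ for an invariant Hermitian form. For $v\in(R_{d-j}\otimes\cV)^G$, the element $\sum_a\langle z_a,v\rangle\overline{z_a}$ is $G$-invariant, so it lies in $X(\overline K)$. Pairing it with $\overline v$ and evaluating at real points gives $\sum_a|\langle z_a,v\rangle|^2$. Hence it vanishes only if $\langle K,v\rangle=0$. So $\dim X(\overline K)$ is at least the rank of
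\begin{equation}\label{adjoint}
(R_{d-j}\otimes\cV)^G\to\Hom(K,R_d),\qquad v\mapsto\langle\,\cdot\,,v\rangle .
\end{equation}

\emph{Step 2: an upper bound for $\dim K$.}
Let $K_t$ be the space of $z\in K^{H_s}$ with $z_\Delta=0$ for all reduced $\Delta$ with $t(\Delta)<t$. It is stable under $\sym_s$. Put $l=m-t$. Let $Y_t\subseteq\Sp_\nu$ be the span of the $z_\Delta$, for $z\in K_t$ and $\Delta$ reduced with special indices $l+1,\dots,m$. This is an $\sym_l$-submodule. Let $\cK_t$ be the set of $\sigma\vdash l$ such that $\Sp_\sigma$ occurs in $Y_t$, and put $\Sigma_t=\sum_{\sigma\in\cK_t}\chi_\sigma$. The branching rule gives $\dim Y_t\le t!\,\Sigma_t$.

By Fact~\ref{fact}, $\dim K\le\binom ns\dim K^{H_s}$. We bound each quotient $K_t/K_{t+1}$ using Lemma~\ref{diagrams}. Together with \eqref{NT}, this gives
\begin{equation}\label{upper}
\frac{\dim K}N\le2\cdot16^\delta\max_{t\le\delta}\frac{k^{2\delta-t}}{n^\delta}\,\frac{(m)_t\Sigma_t}{\chi_\nu}.
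\end{equation}
Fix a value of $t$ attaining the maximum. Then $\cK_t\ne\emptyset$.

\emph{Step 3: test vectors.}
Send $u_\alpha\in U^{\otimes m}$ to $\sum_ix_{i_1}^{\alpha_1}\cdots x_{i_m}^{\alpha_m}\mathbf e_{i_1}\otimes\dots\otimes\mathbf e_{i_m}$. This defines a $\Lambda$-linear map $\Lambda\otimes U^{\otimes m}\otimes\Sp_\nu\to(R\otimes\cV)^G$. Write $\alpha_B=\sum_{i\in B}\alpha_i$. The pairing of a diagram with the image of $u_\alpha$ is the monomial
\begin{equation}\label{pair}
p_\gamma x_1^{c_1}\cdots x_s^{c_s}\prod_{B\text{ attached to }h}x_h^{\alpha_B}\prod_{B\text{ free}}p_{\alpha_B+b_B}.
\end{equation}
As $n\ge d+s$, the elements $x_1,\dots,x_s,p_1,\dots,p_d$ are algebraically independent. So we may compute in the polynomial ring $\Lambda[x_1,\dots,x_s]$.

Call a reduced diagram \emph{normal} if each $i\le l$ is attached to position $i$ with $b_i=0$, and all other indices are special. For a normal diagram $\Delta$, let $\Delta[\alpha]$ be \eqref{pair} with the factors $x_1^{\alpha_1},\dots,x_l^{\alpha_l}$ removed.

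Let $\sigma\in\cK_t$. Since $K_t$ is $\sym_s$-stable, there are $z^\sigma\in K_t$ and an $\sym_l$-embedding $\iota_\sigma\colon\Sp_\sigma\to\Sp_\nu$ such that $\langle z^\sigma_\Delta,\iota_\sigma(\cdot)\rangle\ne0$ for some normal $\Delta$. Among these $\Delta$, choose one for which the decreasing rearrangement of $(b_i)_{i>l}$ is lexicographically largest. Let $\alpha^\sigma=(\alpha_i)_{i>l}$ be an arrangement of $\delta+2,\dots,\delta+t+1$ such that $\alpha_i>\alpha_{i'}$ whenever $b_i>b_{i'}$.

No other such diagram $\Delta'$ has $\Delta'[\alpha^\sigma]=\Delta[\alpha^\sigma]$. Indeed, by \eqref{small} the monomial determines the multiset $\{\alpha_i+b'_i\}_{i>l}$. Matching these numbers from the largest down and using maximality gives $b'=b$. The numbers $\alpha_i+b_i$ are distinct, so the monomial then determines the whole diagram. Consequently the linear map
\[
\psi_{\sigma,z}\colon\Sp_\sigma\to\Lambda[x_{l+1},\dots,x_s],\qquad
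y\mapsto\sum_{\Delta\text{ normal}}\langle z_\Delta,\iota_\sigma y\rangle\,\Delta[\alpha^\sigma],
\]
is nonzero for $z=z^\sigma$.

Put $L=3\delta+2$, and let $U'$ be the span of the $u_a$ with $a\ge L$. Let $W_\sigma$ be the part of degree $d-j-|\alpha^\sigma|$ of
\[
\Lambda\otimes(U'^{\otimes l}\otimes\Sp_\sigma)^{\sym_l}\cong\Lambda\otimes\Sch_\sigma U'.
\]
Appending $u_{\alpha^\sigma}$ and applying $\iota_\sigma$ gives a map $v_\sigma\colon W_\sigma\to(R_{d-j}\otimes\cV)^G$.

\emph{Step 4: the test vectors are independent.}
We claim that \eqref{adjoint} composed with $\sum v_\sigma$ is injective on $\bigoplus_{\sigma\in\cK_t}W_\sigma$. Suppose that $\sum_\sigma\langle z,v_\sigma(w_\sigma)\rangle=0$ for all $z\in K_t$, with the $w_\sigma$ not all zero. We extract part of this identity in four stages.
\begin{enumerate}[\quad(a)]
\item Keep the monomials divisible by $x_1\cdots x_s$. This leaves exactly the full diagrams.
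\item Grade monomials by their number of factors $x_h^a$ or $p_a$ with $a\ge\delta+2$. By \eqref{small}, a full diagram contributes one such factor for each block. Keep the highest possible degree. This leaves the reduced diagrams, and it replaces $(w_\sigma)$ by its top component for the same grading on $\Lambda$.
\item Keep the monomials in which $x_1,\dots,x_l$ all have exponent at least $L$. An index $i>l$ or an unattached position produces an exponent at most $3\delta+1$. So this leaves the diagrams in which the indices $1,\dots,l$ are attached, in some order, to the positions $1,\dots,l$.
\item Keep the lowest possible degree in $x_1,\dots,x_l$. This replaces $(w_\sigma)$ by its component of lowest degree in $U'^{\otimes l}$, and it leaves the diagrams with $b_1=\dots=b_l=0$. As $z\in K_t$, their other indices are all special.
\end{enumerate}
The new $w_\sigma$ are still not all zero. Identify $U'^{\otimes l}$ with a space of polynomials in $x_1,\dots,x_l$. By the $\sym_l$-invariance of $z$ and $w_\sigma$, what remains is the identity
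\[
l!\sum_\sigma(\mathrm{id}\otimes\psi_{\sigma,z})(w_\sigma)=0\qquad\text{in }U'^{\otimes l}\otimes\Lambda[x_{l+1},\dots,x_s].
\]
Its terms lie in different isotypic components for the action of $\sym_l$ on $U'^{\otimes l}$, so each term vanishes. The $\sigma$-component of $U'^{\otimes l}$ is $\Sch_\sigma U'\otimes\Sp_\sigma$. There the term equals $w_\sigma\otimes\sum_yy\otimes\psi_{\sigma,z}(y)$, with $y$ running over an orthonormal basis. Taking $z=z^\sigma$, and using that $\Lambda[x_{l+1},\dots,x_s]$ is a domain, we get $w_\sigma=0$ for every $\sigma$. This contradiction proves the claim.

\emph{Step 5: comparison.}
We have $\dim W_\sigma=h_\sigma(e')$, where $e'=d-j-|\alpha^\sigma|-(L-1)l$. Thus $0\le D-e'\le9\delta k$, which is $o(d)$ and is at most $\delta\sqrt d$. By \eqref{crude}, $\dim X(\overline K)\ge\exp(\sqrt d)$. By Lemma~\ref{compare}, for an absolute constant $C$,
\[
\frac{\dim X(\overline K)}T\ge C^{-\delta}\,\frac{(m)_t\Sigma_t}{d^{t/2}\chi_\nu}.
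\]
Since $k\le\sqrt d$ and $t\le\delta$, comparison with \eqref{upper} gives
\[
\frac{\dim K}N\le\Big(\frac{32Ck\sqrt d}n\Big)^\delta\,\frac{\dim X(\overline K)}T .
\]
This completes the proof, because $k\sqrt d/n=o(1)$.
\end{proof}

\section{Main theorem, Betti tables, and a counterexample}\label{s:main}

\subsection{Proof of the Main Theorem}
First let $d$ be large and $n\ge2d$. The module $R_d$ has level at most $d$. If $\mu\vdash s$ with $k_0<s\le d$, then \eqref{crude} and Fact~\ref{fact}(3) give
\[
\frac{a_{\mu(n)}(d)}{\chi_\mu}\le\exp(7\sqrt d)\le\frac{n^{k_0/2}}{n+1}\le\frac1{n+1}\binom n{k_0}\le\frac{\chi_{\mu(n)}}{\chi_\mu}.
\]
By the case $j=0$, a general $I$ contains $R_d^{>k_0}$. Corollary~\ref{vanish} shows that $A_{d+j}$ has no constituent of level $m$ when $m+j>k_0$. This proves (1) for such constituents, since surjectivity forces $T\le rN$. It also shows that $A_{d+k_0+1}=0$.

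Now let $j\ge1$ and $k=m+j\le k_0$. We check \eqref{crit}. The $F$ with $\cD(F)=\emptyset$ are covered by Proposition~\ref{low}. Those with $\emptyset\ne\cD(F)\ne\cH$ are covered by Proposition~\ref{middle}. If $\cD(F)=\cH$, then $K_F\subseteq Z^{<k}$ by \eqref{top}. For $w=N$ there is nothing to prove. For $w<N$, let $\xi$ be the least value of $\dim X(K)$ over the submodules $K\subseteq Z^{<k}$ of dimension $N-w$. Since $F$ vanishes on $X(K_F)$, Corollary~\ref{moduli} and Proposition~\ref{expand} bound the dimension of the set of such $F$ by
\[
T-\xi+2^{13k}\le T-\frac\xi2\le T-\frac{T(N-w)}N=\frac{Tw}N .
\]
This proves (1) for all $d$ at least some absolute constant $d_0$.

Take $n_0=2d_0+Q(d_0)$. For $d<d_0$ and $n\ge n_0$ we have $A_{d+1}=0$. This follows from Theorem~\ref{known} if $d\ge2$, and from the case $j=0$ if $d=1$. So (1) holds for these $d$ as well.

For (2), note that $R_e$ is a sum of at most $P(e)$ transitive permutation modules. Hence $a_\lambda(e)\le\chi_\lambda P(e)$, with equality if $\lambda=(n)$ and $e\le n$. By (1), for $d+j\le n$ we have $A_{d+j}=0$ exactly when $P(d+j)\le r\binom{n+j-1}j$. Since $A_n=0$, this gives (2).

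For (3), recall that $A$ is Golod if its top socle degree is at most $2d-3$, by \cite[Observation 5.6]{KSV}; the same criterion is used in \cite[\S4]{HSS}. The top socle degree is at most $d+k_0$ if $d\ge d_0$, and at most $d$ otherwise. \qed

\subsection{Proof of Theorem~\ref{betti}}
Write $p=p_1$ and $V=R_1=E\oplus\C p$. Let $S_e=R_e^*$, with $R$ acting by contraction, and let $M=I^\perp\subseteq S$ be the inverse system. Let $\mathsf H_{i,e}$ be the homology of the Koszul complex of $M$ at $\bw^iV\otimes M_e$. By \cite[Proposition 3.5]{HSS},
\[
\Tor^R_{n-i}(A,\kk)_{n-i+e}\cong\sgn\otimes\mathsf H_{i,e}.
\]

\emph{Contraction maps.}
For $e\le d+1$, the spaces $S^0_e=S_e^G$ and $S^1_e=\Hom_G(E,S_e)$ have dimensions $P(e)$ and $Q(e)$. Contraction by $p$ maps $S^i_e$ onto $S^i_{e-1}$. We have $E\otimes E=\one\oplus E\oplus\bw^2E\oplus\Sp_{(n-2,2)}$, so contraction by $E$ gives maps
\[
\iota\colon S^0_e\to S^1_{e-1},\qquad\tau\colon S^1_e\to S^0_{e-1},\qquad\rho\colon S^1_e\to S^1_{e-1}.
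\]
The kernel of $\iota$ is spanned by $\ev_e$, the evaluation at $(1,\dots,1)$.

Every nonzero combination of $\rho$ and $p$ is onto. Moreover, $\rho$ and $\tau$ map $\ker p$ onto $\ker p$. To see this, take transposes. That of $\tau$ multiplies an invariant by the forms $x_i-p/n$, so it is injective over $R/(p)$. That of $\rho+\beta p$ sends a vector $(g_i)$ to $((x_i+\beta'p)g_i)$ modulo constant vectors, for some scalar $\beta'$. It is injective over both $R$ and $R/(p)$, since a nonzero form of degree less than $n$ cannot have $n$ non-proportional linear factors.

\emph{The inverse system.}
For $\mu\vdash s$ with $2\le s\le d$, the lower bound on $n$ gives
\[
h_\mu(d)\le P(d)\binom ds\le\binom{n-s}s\le\chi_{\mu(n)} .
\]
Hence $R_d^{>1}\subseteq I$ and $M_d=M^0\oplus(E\otimes M^1)$. Here $M^0\subseteq S^0_d$ and $M^1\subseteq S^1_d$ are general subspaces of codimensions $1$ and $n-1$, and of dimensions $a$ and $b\ge1$. Corollary~\ref{vanish} gives $M_{d+2}=0$ and
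\[
M_{d+1}=\{F\in S^0_{d+1}:\iota F\in M^1,\ pF\in M^0\}.
\]
As $\ev_d\notin M^0$, the map $\iota$ identifies $M_{d+1}$ with $M^1\cap\operatorname{im}\iota$, which has dimension $c$. Similarly, the kernel of $p$ on $M_{d+1}$ has dimension $c'$. This gives the Hilbert function, $\mathsf H_{0,d}$ and $\mathsf H_{0,d+1}$.

Let $M'$ be $M^0$ or $M_{d+1}$. Since $\iota$ is injective on $M'$, the cycles in $V\otimes M'$ lie in $p\otimes M'$. Contracting an $i$-cycle with $i-1$ covectors gives a $1$-cycle, so
\begin{equation}\label{nocycle}
\bw^iV\otimes M'\text{ contains no nonzero cycle for }i\ge2 .
\end{equation}
This completes the row $e=d+1$.

\emph{The module $\mathsf H_{1,d}$.}
A copy of $\Sp_{(n-2,2)}$ consisting of cycles is given by some $F\in M^1$. Apply Lemma~\ref{olver} with $\nu=(1)$, $j=1$, $D=d$ and $\mu=(2)$. Only the summands $\kappa=(1)$ and $\kappa=(1,1)$ survive, so $F$ lies in a fixed space of dimension at most $d+d^2/4$. This is less than $n$ because $P(d)\ge d^2/16$. As $M^1$ is general, $F=0$.

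A copy of $\bw^2E$ consisting of cycles is given by $F\in M^1$ with $\ell\circ F(\ell')=\ell'\circ F(\ell)$ for all $\ell,\ell'\in E$. By exactness of the Koszul complex on $E$ and averaging, $F\in\operatorname{im}\iota$. So $F\in\iota M_{d+1}$, and these cycles are boundaries. By \eqref{nocycle}, the boundaries form $(\bw^2E\oplus E)^c$.

The trivial cycles form the kernel of $(p,\tau)\colon M^0\oplus M^1\to S^0_{d-1}$. This map is onto, as $M^0$ is general. So the kernel has dimension $a+b-P(d-1)$.

The cycles of type $E$ correspond to the triples $(F,F_1,F_2)\in M^0\oplus M^1\oplus M^1$ with $\iota F+\rho F_1+pF_2=0$. In $S^0_d\oplus S^1_d\oplus S^1_d$, this equation defines a space of dimension $P(d)+P(d-1)+Q(d)$. A solution imposes $\varepsilon+(n-1)h$ conditions on $f$, where $h=\dim\langle F_1,F_2\rangle$, and $\varepsilon$ is $0$ or $1$ according as $F=0$ or not. By the surjectivity statements above, the solutions with given $(h,\varepsilon)$ have dimension at most
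\[
\begin{array}{c|c}
(2,\varepsilon)&\varepsilon P(d)+P(d-1)+Q(d)\\
(1,\varepsilon)&\varepsilon P(d)+P(d-1)+1\\
(0,\varepsilon)&\varepsilon
\end{array}
\]
Each of these is at most $\varepsilon+(n-1)h+z$, since $Q(d)=b+n-1$ and $b\ge1$. By Lemma~\ref{incidence}, the multiplicity of $E$ among the cycles is at most $z$. It is at least $z$, because the triples are cut out by $2n-1$ linear equations. This gives $\mathsf H_{1,d}$.

\emph{The modules $\mathsf H_{i,d}$ for $i\ge2$.}
Identify $E$ with $V/\C p$. We claim that the kernel of
\[
\bw^iV\otimes E\to\bw^{i-1}V\otimes\Sp_{(n-2,2)}
\]
is contained in the image of $\bw^{i+1}V$, enlarged by $p\wedge(E\otimes E)^{\le1}$ when $i=2$.

Lift an element of the kernel to $\zeta\in\bw^iV\otimes R_1$. In the Koszul complex of $R$, the cycle $\partial\zeta$ has coefficients in $R_2^{\le1}=pV\oplus\langle x_1^2,\dots,x_n^2\rangle$. Let $\omega_h$ be the coefficient of $x_h^2$. For $n\ge5$, multiplication by $p$ is injective from degree $2$ to degree $3$ in $R/(x_1^2,\dots,x_n^2)$. So a relation $\sum\ell_hx_h^2\in(p)$ with linear $\ell_h$ forces all $\ell_h\in\C p$. Reducing $\partial\partial\zeta=0$ modulo $p$, we find that $\omega_h=0$ if $i\ge3$ and $\omega_h\in\C p$ if $i=2$.

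After subtracting a combination of the elements $(p\wedge x_h)\otimes x_h$, we may thus assume that $p$ divides $\partial\zeta$. By exactness, $\partial\zeta=\partial(\omega\otimes p)$ for some $\omega\in\bw^iV$, and $\zeta-\omega\otimes p$ comes from $\bw^{i+1}V$. This proves the claim.

Now take a cycle in $\bw^iV\otimes M_d$. Its contractions are $1$-cycles, so they have no $\Sp_{(n-2,2)}$-component. By the claim, its component in $\bw^iV\otimes E\otimes M^1$ comes from some $\psi\in\bw^{i+1}V\otimes M^1$, up to the extra term when $i=2$. The map $\bw^{i+1}V\to\bw^{i-1}V\otimes\bw^2E$ is injective, and the extra term has no component in this target. So our description of the $1$-cycles of type $\bw^2E$ gives $\psi\in\bw^{i+1}V\otimes\iota M_{d+1}$. Subtracting a boundary, we may assume $\psi=0$. For $i\ge3$, \eqref{nocycle} now gives $\mathsf H_{i,d}=0$.

For $i=2$, the component in $\bw^2E\otimes M^0$ vanishes by \eqref{nocycle}, and the boundaries have no constituent of level at most $1$. Hence $\mathsf H_{2,d}$ is the space of cycles in $p\wedge(E\otimes M_d)^{\le1}$.

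Its trivial part consists of the $F_1\in M^1$ with $pF_1=\tau F_1=0$. These equations define a subspace of $S^1_d$ of dimension $P(d-2)$, so the multiplicity is $(P(d-2)-n+1)_+$. Its part of type $E$ consists of the pairs $(F,F_1)\in M^0\oplus M^1$ with $pF=pF_1=0$ and $\iota F+\rho F_1=0$. In $S^0_d\oplus S^1_d$ these equations define a space of dimension $P(d)-P(d-2)$. On this space $F_1$ determines $F$, and $F$ is not identically zero. So the multiplicity is $(P(d)-P(d-2)-n)_+$.

Finally, let $\mathfrak m=R_{\ge1}$. The ideal $\mathfrak m^d$ has a linear resolution with $\Tor_i^R(\mathfrak m^d,\kk)=\Sch_{(d,1^i)}V$; see \cite[\S2.1]{HSS}. Taking Euler characteristics of Koszul complexes in degree $i+d$ along $0\to I\to\mathfrak m^d\to A_{\ge d}\to0$ gives the remaining row. \qed

\begin{rem}
The case $(n,d)=(4,3)$ lies outside the range of Theorem~\ref{betti}. Nevertheless, the formulas give the rows $(15,26,10,0)$, $(0,0,4,1)$ and $(0,0,0,1)$ there. This is the table found by computer in \cite[\S8.2]{HSS}.
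\end{rem}

\subsection{Failure of the formula in large degree}

\begin{ex}\label{counter}
Let $n\ge10$, $r=1$, $d=\binom n2-1$ and $\lambda=(2,1^{n-2})$. The sign representation does not occur in $R_d$, so $I_d$ is a quotient of $\kk[\sym_n]/\sgn$. Since $R_1\otimes\sgn$ contains $\Sp_\lambda$, the multiplicity of $\Sp_\lambda$ in $I_{d+1}$ is at most $n\chi_\lambda-1$.

On the other hand, the hook formula gives
\[
\sum_ea_\lambda(e)q^e=\frac{q^{\binom{n-1}2}}{(1-q)(1-q^n)\prod_{i=1}^{n-2}(1-q^i)},
\]
so $a_\lambda(d+1)=Q(n)-1$. For $n=10$ this equals $96$, while $n\chi_\lambda=90$. By induction, using $P(n)\ge2n$, we have $Q(n)-1\ge n(n-1)=n\chi_\lambda$ for all $n\ge10$. Thus the multiplicity of $\Sp_\lambda$ in $A_{d+1}$ is strictly larger than $(a_\lambda(d+1)-n\chi_\lambda)_+$, and the formula of the Main Theorem fails.
\end{ex}

\end{document}
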